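\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\chark}{char}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Polystability of associated forms]{A short proof of the polystability of associated forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

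\begin{abstract}
We give a short proof of the theorem of Fedorchuk and Isaev that a polystable Artinian complete intersection of type $(d,\dots,d)$ has a polystable associated form. The proof rests only on Gorenstein duality and the Hilbert--Mumford criterion, and it applies to Macaulay inverse systems in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give an elementary proof that passing from a balanced complete intersection to its Macaulay inverse system preserves polystability in the sense of Geometric Invariant Theory (GIT). This fact, due to Fedorchuk and Isaev \cite{FI}, underlies their version of the Mather--Yau theorem, in which isolated homogeneous hypersurface singularities are told apart by classical invariants.

Let $V$ be a vector space of dimension $n$ over a field $k$, and let $U\subset\Sym^dV$ be the span of a regular sequence of length $n$. The quotient of $\Sym V$ by the ideal $(U)$ is Gorenstein, so it is encoded by a single form $\bA(U)$ of degree $n(d-1)$ in the dual variables, defined up to a scalar. This \emph{associated form} was studied by Eastwood and Isaev \cite{EI} and by Alper and Isaev \cite{AI}, who raised the question of its GIT stability and treated the case $n=2$. Fedorchuk \cite{F} showed that $\bA(U)$ is always semistable. In characteristic $0$, the following statement is the main theorem of \cite{FI}.

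\begin{theorem}[Theorem \ref{T:main}]\label{T:intro}
Let $\chark(k)=0$ or $\chark(k)>n(d-1)$. If a polystable point $U$ of $\Grass(n,\Sym^dV)$ is the span of a regular sequence, then its associated form $\bA(U)$ is also polystable.
\end{theorem}

\noindent Large positive characteristic was left open in \cite{FI}. With the inverse system regarded as a linear functional, our proof needs no assumption on $k$ at all.

The only earlier proof known to us is that of \cite{FI}, and it has three steps. Suppose that $\bA(U)$ has a limit under a non-trivial one-parameter subgroup $\rho$, and let $W\subset V$ be the top weight space of $\rho$. First, an analysis of the grevlex order shows that $(U)$ contains a certain power of $W$ and remains a complete intersection modulo $W$. Second, these two conditions are shown to force $\dim (U\cap\Sym^dW)=\dim W$. This is the hardest step: it compares the minimal free resolution of a power of the ideal $(W)$ with a Koszul complex and constructs a null-homotopy. Third, those $U$ for which such a $W$ exists are handled by induction on $n$, using a product formula for associated forms and Luna's criterion for closed orbits.

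We keep from \cite{FI} the idea of studying $W$, together with the weight estimate of the first step, which we obtain without monomial orders. The other two steps are replaced. The second becomes the injectivity of a multiplication map, checked on the socle; it needs no resolutions and only the first of the two conditions. In place of the third, we choose $\rho$ with as few distinct weights as possible and show that its two largest weights could be merged. This removes the case distinction, the induction on $n$, the product formula and Luna's criterion.

\subsection*{Notation and conventions}
We fix $n\geq1$ and $d\geq2$ (the case $d=1$ is trivial) and put
\[
S:=\Sym V,\qquad G:=\SL(V),\qquad \nu:=n(d-1).
\]
A product of subspaces means the span of the products of their elements. Thus $W^j=\Sym^jW\subset S_j$ for $W\subset V$.

A non-zero vector $v$ in a representation of $G$ is \emph{semistable} if the closure of its orbit does not contain $0$, \emph{polystable} if its orbit is closed, and \emph{stable} if it is polystable with finite stabilizer. The same terms apply to the line through $v$. They apply to a subspace of $S_d$ with basis $g_1,\dots,g_n$ by way of its Pl\"ucker vector $g_1\wedge\dots\wedge g_n$. These are geometric conditions, and our constructions commute with field extension. We may therefore assume that $k$ is infinite and, in \S\ref{S:poly}, that it is algebraically closed.

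For a one-parameter subgroup (1-PS) $\rho$ of $G$, possibly trivial, we write $v_\rho:=\lim_{t\to0}\rho(t)\cdot v$ when the limit exists. We use the Hilbert--Mumford criterion in the following form, valid in any characteristic \cite[Theorem 1.4]{K}.
\begin{itemize}
\item[(HM)] If $k=\bar k$ and $O$ is a closed orbit contained in $\overline{G\cdot v}$, then there is a 1-PS $\rho$ with $v_\rho\in O$.
\end{itemize}
Such an $O$ always exists: take an orbit of minimal dimension in $\overline{G\cdot v}$.

\subsection*{Roadmap of the paper}
Section \ref{S:prelim} contains the definitions and the precise statement. Section \ref{S:criterion} gives the socle argument, and Section \ref{S:proof} completes the proof. Section \ref{S:MY} recalls the application to singularities.

\section{Inverse systems of complete intersections}\label{S:prelim}

\subsection{Gorenstein duality}
Let $\cC$ be the quotient of a polynomial ring in $c\geq0$ variables by $c$ forms of degree $d$. The forms are a regular sequence exactly when they have no common zero in $\bar k^c\setminus\{0\}$. In that case $\cC$ is called a \emph{balanced complete intersection of type $(d)^c$}, and it has the following standard property (see \cite[Chapter 21]{E}).
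\begin{itemize}
\item[(GD)] Put $s=c(d-1)$. Then $\cC_j=0$ for $j>s$, the socle of $\cC$ is the one-dimensional space $\cC_s$, and the pairings $\cC_j\times\cC_{s-j}\to\cC_s$ are perfect.
\end{itemize}
Here the socle of a $\cC$-module is the set of its elements killed by the maximal ideal. That ideal is nilpotent, so every non-zero $\cC$-module has a non-zero socle.

\subsection{Associated forms}
Let $\Grass(n,S_d)_{\Res}$ be the locus of $n$-dimensional subspaces of $S_d$ spanned by regular sequences. For $U$ in this locus we write
\[
I:=(U),\qquad \cA:=S/I.
\]
By (GD), $I_\nu$ is a hyperplane in $S_\nu$.

\begin{definition}
An \emph{inverse system} of $U$ is a functional $\omega\in S_\nu^\vee$ with kernel $I_\nu$. It is unique up to a non-zero scalar.
\end{definition}

If $x_1,\dots,x_n$ and $z_1,\dots,z_n$ are dual bases of $V$ and $V^\vee$, the map
\begin{equation}\label{E:assoc}
S_\nu^\vee\to\Sym^\nu V^\vee,\qquad
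\omega\mapsto\omega\bigl((x_1z_1+\dots+x_nz_n)^\nu\bigr)
\end{equation}
is $G$-equivariant. When $\nu!\neq0$ in $k$ it is an isomorphism, and the \emph{associated form} $\bA(U)\in\PP\Sym^\nu V^\vee$ is the line spanned by the image of an inverse system of $U$. Hence Theorem \ref{T:intro} is a special case of the following result.

\begin{theorem}\label{T:main}
Over any field, the inverse systems of a polystable point $U\in\Grass(n,S_d)_{\Res}$ are polystable.
\end{theorem}

\subsection{Reduction modulo linear forms}

\begin{lemma}\label{L:section}
Let $U\in\Grass(n,S_d)_{\Res}$, and let $W\subset V$ have codimension $a$. There is an $a$-dimensional subspace $U'\subset U$ such that $\cC:=S/(U',W)$ is a balanced complete intersection of type $(d)^a$. Consequently,
\begin{equation}\label{E:generate}
\cA_j=W\cA_{j-1}\qquad\text{for all } j>a(d-1).
\end{equation}
\end{lemma}

\begin{proof}
The ring $S/(W)$ is a polynomial ring in $a$ variables, in which the elements of $U$ have no non-trivial common zero. The same is then true of $a$ general elements of $U$, and we let $U'$ be their span. As a quotient of $\cC$, the algebra $\cA/W\cA$ vanishes in degrees above $a(d-1)$.
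\end{proof}

\section{A criterion for decomposability}\label{S:criterion}

Following \cite{FI}, we call $U\in\Grass(n,S_d)_{\Res}$ \emph{decomposable} if $\dim(U\cap W^d)=\dim W$ for some subspace $0\neq W\subsetneq V$. The next result is \cite[Proposition 3.1]{FI} without its hypothesis (A). Testing injectivity on a socle is a familiar device; for a related use, to prove that an extension of Gorenstein algebras is free, see \cite[Lemma VI.4.11]{MS} and \cite[\S1.2]{IMM}.

\begin{prop}\label{P:criterion}
In the setting of Lemma \ref{L:section}, let $1\leq a\leq n-1$ and put $r:=(n-a)(d-1)$. If $W^{r+1}\subset I$, then
\[
U=U'\oplus(U\cap W^d).
\]
In particular, $U$ is decomposable.
\end{prop}

\begin{proof}
Put $s:=a(d-1)=\nu-r$, and let $e\in S_s$ represent a generator of the socle of $\cC$. Then $\cA_s=ke+W\cA_{s-1}$. We claim that for $0\leq j<d$ the homomorphism of $\cC$-modules
\[
\varphi_j\colon W^j\otimes_k\cC\longrightarrow W^j\cA/W^{j+1}\cA,
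\qquad p\otimes h\mapsto ph,
\]
is injective. It is enough to check this on the socle of the source, which is $W^j\otimes e$. So let $p\in W^j$ satisfy $pe\in W^{j+1}\cA$. Since $j\leq r$, repeated use of \eqref{E:generate} gives
\[
p\,\cA_{\nu-j}=p\,W^{r-j}\cA_s=p\,W^{r-j}(ke+W\cA_{s-1})\subset W^{r+1}\cA=0.
\]
By (GD), $p\in I_j$. But $I_j=0$ because $j<d$, and the claim follows.

Now let $g\in U$. Suppose that $g\in(U')+W^jS$ for some $j<d$, as is the case for $j=0$. Write $g\equiv\sum p_ih_i$ modulo $(U')$, where the $p_i$ form a basis of $W^j$. As $g$ vanishes in $\cA$, we have $\varphi_j(\sum p_i\otimes h_i)=0$. By the claim each $h_i$ lies in $(U',W)$, so $g\in(U')+W^{j+1}S$. After $d$ such steps we reach $g\in(U')+W^dS$, which in degree $d$ says that $g\in U'+W^d$. Thus $U=U'+(U\cap W^d)$. The sum is direct because $U'$ injects into $S/(W)$.
\end{proof}

\section{Polystability of inverse systems}\label{S:proof}

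Let $\omega$ be an inverse system of $U\in\Grass(n,S_d)_{\Res}$, and let $\rho$ be a 1-PS of $G$. Choose a basis of $V$ with $\rho(t)x_i=t^{w_i}x_i$, where $w_1\leq\dots\leq w_n$ and $\sum w_i=0$. If $M\in S_\nu$ is a monomial of weight $w$, then $(\rho(t)\cdot\omega)(M)=t^{-w}\omega(M)$. This gives the following rule, which holds for any functional and any diagonal 1-PS.
\begin{itemize}
\item[(L)] The limit $\omega_\rho$ exists if and only if $\omega$ vanishes on all monomials of positive weight. It then agrees with $\omega$ on the monomials of weight $0$ and vanishes on the others.
\end{itemize}

Let $c_1\leq\dots\leq c_\nu$ be the list $w_1,\dots,w_n$ with each entry repeated $d-1$ times, so that $\sum c_j=0$. The next estimate is a version of the Grevlex Lemma \cite[Lemma 4.1]{FI}.

\begin{lemma}\label{L:weights}
For $0\leq j\leq\nu$, the space $\cA_j$ is spanned by monomials of weight at least $c_1+\dots+c_j$.
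\end{lemma}

\begin{proof}
If $(i-1)(d-1)<j\leq i(d-1)$, then $\cA_j=\langle x_i,\dots,x_n\rangle\cA_{j-1}$ by \eqref{E:generate}, and $x_i,\dots,x_n$ have weight at least $w_i=c_j$. Now use induction on $j$.
\end{proof}

\subsection{Proof of semistability}\label{S:semi}
By Lemma \ref{L:weights} for $j=\nu$, the functional $\omega$ is non-zero on some monomial of non-negative weight. Hence $\omega_\rho\neq0$ whenever this limit exists. Applying this over $\bar k$, we see from (HM) that $\omega$ is semistable.

\subsection{Degeneration along the top weight space}\label{S:degeneration}
Suppose that $\rho$ is non-trivial. Define $a$ by $w_a<w_{a+1}=\dots=w_n$, and put $W:=\langle x_{a+1},\dots,x_n\rangle$. As in \cite[Proposition 2.7]{FI}, consider the 1-PS $\mu$ of $G$ given by
\[
\mu(t)x_i=t^{m_i}x_i,\qquad
m_i:=\begin{cases}a-n&\text{if } i\leq a,\\ a&\text{if } i>a.\end{cases}
\]

\begin{prop}\label{P:degeneration}
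Suppose that $\omega_\rho$ exists, and let $u$ be a Pl\"ucker vector of $U$. Then:
\begin{enumerate}
\item $U$ is decomposable;
\item $u_\mu$ exists and is a Pl\"ucker vector of some $U_0\in\Grass(n,S_d)_{\Res}$;
\item $\omega_\mu$ exists and is an inverse system of $U_0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $r:=(n-a)(d-1)$ and $s:=a(d-1)$, so that $c_s=w_a$ and $c_{s+1}=\dots=c_\nu=w_n$. By Lemma \ref{L:weights}, the subspace $W^{r+1}\cA_{s-1}$ of $\cA_\nu$ is spanned by monomials of weight at least
\[
c_1+\dots+c_{s-1}+(r+1)w_n=w_n-w_a>0.
\]
It is therefore zero by (L), and (GD) gives $W^{r+1}\subset I$. Proposition \ref{P:criterion} now yields $U=U'\oplus(U\cap W^d)$.

(2) Choose bases $g_1,\dots,g_a$ of $U'$ and $g_{a+1},\dots,g_n$ of $U\cap W^d$ with $u=g_1\wedge\dots\wedge g_n$, and set
\[
g_{i,t}:=t^{-dm_i}\mu(t)\cdot g_i=
\begin{cases}
g_i(x_1,\dots,x_a,t^nx_{a+1},\dots,t^nx_n)&\text{if } i\leq a,\\
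g_i&\text{if } i>a.
\end{cases}
\]
Since $\sum m_i=0$, we have $\mu(t)\cdot u=g_{1,t}\wedge\dots\wedge g_{n,t}$, and so $u_\mu=g_{1,0}\wedge\dots\wedge g_{n,0}$. The forms $g_{1,0},\dots,g_{a,0}$ are a regular sequence in $k[x_1,\dots,x_a]$ by the choice of $U'$. The forms $g_{a+1},\dots,g_n$ are part of a basis of $U$, so they are a regular sequence in $S$, and hence in $k[x_{a+1},\dots,x_n]$. Together these $n$ forms have no non-trivial common zero, and they span the required $U_0$.

(3) A monomial in $S_\nu$ of degree $j$ in $x_{a+1},\dots,x_n$ has $\mu$-weight $n(j-r)$. As $W^{r+1}\subset I$, the limit $\omega_\mu$ exists by (L). It is non-zero by \S\ref{S:semi} applied to $\mu$. For $t\neq0$ and $h\in S_{\nu-d}$, the functional $\mu(t)\cdot\omega$ vanishes on each $g_{i,t}h$. Letting $t\to0$, we find that $\omega_\mu$ vanishes on the hyperplane $(U_0)_\nu$.
\end{proof}

\subsection{Proof of polystability}\label{S:poly}

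\begin{proof}[Proof of Theorem \ref{T:main}]
We may assume that $k=\bar k$. Let $\Omega$ be the set of all inverse systems of all points in the given polystable orbit in $\Grass(n,S_d)_{\Res}$. Any two elements of $\Omega$ differ by an element of $G$ and a non-zero scalar, so it suffices to find one whose orbit is closed.

By (HM), there are pairs $(\omega,\rho)$, with $\omega\in\Omega$ and $\rho$ a 1-PS of $G$, such that $\omega_\rho$ exists and has a closed orbit. Choose a pair for which $\rho$ has the fewest distinct weights on $V$. If $\rho$ is trivial, then $\omega=\omega_\rho$ and we are done.

Otherwise, apply Proposition \ref{P:degeneration} to the point $U$ of the orbit that has $\omega$ as an inverse system. The orbit of $u$ is closed, so it contains $u_\mu$. Thus $U_0\in G\cdot U$ and $\omega_\mu\in\Omega$. Put
\[
\rho'(t):=\rho(t)^n\,\mu(t)^{w_a-w_{a+1}}.
\]
Because $m_{a+1}-m_a=n$, this 1-PS gives $x_a$ the same weight as $x_{a+1},\dots,x_n$. Variables of equal $\rho$-weight also have equal $\rho'$-weight, so $\rho'$ has fewer distinct weights than $\rho$. Since $\mu$ fixes $\omega_\mu$, we have
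\[
(\omega_\mu)_{\rho'}=(\omega_\mu)_\rho=(\omega_\rho)_\mu
\in\overline{G\cdot\omega_\rho}=G\cdot\omega_\rho.
\]
Indeed, by (L) the second and third limits exist, and each agrees with $\omega$ on the monomials of weight $0$ for both $\rho$ and $\mu$ and vanishes on the rest. The pair $(\omega_\mu,\rho')$ contradicts the choice of $(\omega,\rho)$.
\end{proof}

\begin{remark}
The refinement \cite[Theorem 4.6]{FI} also follows. If $U$ is not decomposable over $k$, then by Proposition \ref{P:degeneration}(1) the limit $\omega_\rho$ exists for no non-trivial 1-PS defined over $k$. A vector with this property is polystable if $k$ is perfect \cite[\S4]{K}, and stable if $k=\bar k$ \cite[Theorem 2.1]{GIT}.
\end{remark}

\section{Application to homogeneous hypersurface singularities}\label{S:MY}

For completeness, we recall how the variant of the Mather--Yau theorem is deduced in \cite[\S5]{FI}; this deduction is not new. Let $\chark(k)=0$. If $F\in S_{d+1}$ defines an isolated singularity, its partial derivatives span a point $\nabla F\in\Grass(n,S_d)_{\Res}$, and we put $A(F):=\bA(\nabla F)$. Two such singularities are isomorphic over $\bar k$ exactly when their equations differ by a linear change of variables over $\bar k$.

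\begin{corollary}[{\cite[Theorem 5.1]{FI}}]
There are homogeneous $G$-invariants $\mathfrak I_1,\dots,\mathfrak I_N$ on $\Sym^\nu V^\vee$, all of one degree and defined over $k$, such that the point
\[
[\mathfrak I_1(A(F)):\dots:\mathfrak I_N(A(F))]
\]
is a complete invariant, up to isomorphism over $\bar k$, of the isolated singularity defined by $F\in S_{d+1}$.
\end{corollary}

\begin{proof}
By \cite[Theorem 1.1 and Proposition 2.1(2)]{F}, the point $\nabla F$ is polystable, and its orbit determines $F$ up to a linear change of variables over $\bar k$. (These results are stated over $\mathbb C$ and carry over by the Lefschetz principle.) The map $\bA$ is equivariant. It is also injective, because (GD) recovers $U$ from $\omega$ as $\{g\in S_d\mid\omega(gS_{\nu-d})=0\}$. Hence the orbit of $A(F)$ is a complete invariant of the singularity, and it is polystable by Theorem \ref{T:main}. Distinct polystable orbits have distinct images in the GIT quotient of $\PP\Sym^\nu V^\vee$. It remains to choose invariants $\mathfrak I_1,\dots,\mathfrak I_N$ that embed this quotient in a projective space over $k$.
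\end{proof}

\end{document}
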